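# Bernstein blocks of reduced p-adic C\*-algebras as associated graded crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plymen proved that each Bernstein block of the reduced C\*-algebra of p-adic GL(n) is Morita equivalent to the algebra of continuous functions on an extended quotient of a compact torus. We extend this to every connected reductive group over every nonarchimedean local field. The twisted crossed product attached to the block has a finite filtration by ideals, and the block is Morita equivalent to the associated graded C\*-algebra. The known bijection of spectra and the known isomorphism in K-theory are thereby strengthened to a Morita equivalence, which also determines the topology of the tempered dual.

## 1. Introduction

Let $G$ be a connected reductive group over a nonarchimedean local field of any characteristic, and let $C_r^*(G)=\bigoplus_{\mathfrak s}A(\mathfrak s)$ be the Bernstein decomposition. We write $\sim$ for strong Morita equivalence. For $G=GL(n)$, Plymen [P02, Theorem 5.1] proved
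$$A(\mathfrak s)\sim C\big(\mathbb T^{d(\mathfrak s)}/\!/W(\mathfrak s)\big),$$
where $/\!/$ denotes the extended quotient. This cannot hold verbatim in general, since already the tempered dual of $SL(2)$ is not Hausdorff.

Fix $\mathfrak s=[M,\sigma]$ with $\sigma$ unitary supercuspidal, and put $A=A(\mathfrak s)$. Let $T$ be the compact torus of unitary unramified characters of $M$. A finite group $W$ acts faithfully on $T$ by affine maps. It is an extension of the Weyl group of $\mathfrak s$ by $\{\chi:\sigma\otimes\chi\cong\sigma\}$. Intertwining operators define a 2-cocycle $\natural$ on $W$, recalled in §2. Put
$$B=C(T)\rtimes_\natural W .$$
The spectrum $\widehat B$ is the *twisted extended quotient*. Its points are the $W$-orbits of pairs $(u,\rho)$, where $u\in T$ and $\rho$ is a simple module over the twisted group algebra $\mathbb C[W_u,\natural]$ of the stabilizer. We give it the Jacobson topology.

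### The best previous results

1. Solleveld [S22, Theorem D] constructed a bijection of *sets* $\widehat A\to\widehat B$, proving a version of the Aubert–Baum–Plymen–Solleveld conjecture.

2. Solleveld [S25, Corollary 6.26] proved $K_*(A)\cong K_*(B)$, including torsion. This was [ABPS, Conjecture 5]. The case of affine Hecke algebras is in [S18].

3. The Plancherel theorem gives $A=A_1\oplus\dots\oplus A_r$ with each $\widehat{A_j}$ connected [P90]. In characteristic zero, Clare and Crisp [CC] proved that each $A_j$ is Morita equivalent to a twisted crossed product over a blown-up torus, extending Afgoustidis–Aubert [AA]. Their torus, group and cocycle vary with $j$, and are built from a discrete series representation of a Levi subgroup. They note that the relation with result 2 is far from trivial, and propose it for further study.

### The new result

We obtain $A$, up to Morita equivalence, from the single algebra $B$. In §3 we define a *height function* $h:\widehat B\to[0,\infty)$ with finitely many values. Roughly, $h(u,\rho)$ is the squared length of the central character attached to $\rho$ by a generalized Springer correspondence.

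**Theorem 1.** *The following hold for every $G$ and $\mathfrak s$.*

**(a)** *The sets $\{h\le c\}$ and $\{h<c\}$ are open, so they are the spectra of ideals $B_{\le c}$ and $B_{<c}$ of $B$. We have*
$$A(\mathfrak s)\ \sim\ \operatorname{gr}B:=\bigoplus_c B_{\le c}/B_{<c}.$$

**(b)** *For a suitable numbering of the $A_j$, there are unital C\*-algebras $E_j\sim A_j$ and an injective unital \*-homomorphism $\zeta:B\to E_1\oplus\dots\oplus E_r$ with the following property. If $I_j=\zeta^{-1}(E_1\oplus\dots\oplus E_j)$, then $\zeta$ maps $I_j/I_{j-1}$ isomorphically onto a full hereditary subalgebra of $E_j$. The ideals $B_{\le c}$ are among the $I_j$.*

**(c)** *There is a continuous bijection $\Lambda:\widehat A\to\widehat B$ which maps each connected component homeomorphically onto a locally closed subset.*

Section 6 shows that Theorem 1 implies result 2, links it to result 3, and gives the extended quotient for $GL(n)$. It also shows that the passage to $\operatorname{gr}B$ is necessary unless the root system of the block is empty.

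The statement is modelled on the Mackey analogy for real groups [H, Af, AC], and on Baum and Nistor's use of Lusztig's asymptotic algebra [BN]. The idea of mapping a crossed product into a completed Hecke algebra is Solleveld's ([S12, S18]; compare [S25, §6]). What is new, to my knowledge, is the filtration with its Morita equivalences, and part (c).

The proof has two steps. Section 3 shows that one function orders the lowest $W_u$-types at all points $u$ simultaneously. Section 4 constructs $\zeta$ with a prescribed effect on every irreducible representation. The representation-theoretic results that we import are stated in §2.

## 2. Results used

### 2.1. Graded Hecke algebras

Let $R$ be a root system of linear forms on a Euclidean space $\mathfrak a$, with a positive system and $W(R)$-invariant parameters $k_\alpha>0$. The graded Hecke algebra $\mathbb H(R,k)$ is generated by the polynomials on $\mathfrak a_{\mathbb C}$ and a copy $\{N_w\}$ of $W(R)$. For a simple reflection $s=s_\alpha$ the relation is
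$$N_sf-s(f)N_s=k_\alpha\,(f-s(f))/\alpha .$$
The algebra embeds in the crossed product $\bigoplus_w\mathbb C(\mathfrak a_{\mathbb C})\tau_w$ by
$$N_s=(1+k_\alpha/\alpha)\,\tau_s+k_\alpha/\alpha. \tag{1}$$
It is unchanged when $\alpha$ and $k_\alpha$ are rescaled by the same positive factor.

Let $\operatorname{Irr}_0$ be the set of simple tempered modules with real central character. These are the simple modules all of whose weights are nonpositive real combinations of positive coroots. We write $\nu(V)$ for any weight of $V$.

We write $B_l(m)$ for the system with roots $\pm x_i\pm x_j$ of parameter $1$ and roots $\pm x_i$ of parameter $m>0$. After rescaling, this covers types $B$ and $C$.

**(H1)** [S10, Theorem 6.5]. We have $|\operatorname{Irr}_0|=|\operatorname{Irr}W(R)|$.

**(H2)** (Lusztig [L]; see [Ci] and [BC, §3.5].) Suppose $(R,k)$ is *geometric*, meaning that it comes from a cuspidal local system on a Levi subalgebra $\mathfrak l$ of a complex simple Lie algebra $\mathfrak g$. Each $V\in\operatorname{Irr}_0$ has an associated nilpotent orbit $\mathcal O_V\subset\mathfrak g$. The generalized Springer correspondence gives a bijection $\Lambda:\operatorname{Irr}_0\to\operatorname{Irr}W(R)$. The module $V$ contains $\Lambda(V)$ once, and its other $W(R)$-types are of the form $\Lambda(V')$ with $\mathcal O_V\subset\overline{\mathcal O_{V'}}\setminus\mathcal O_{V'}$.

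After a common rescaling, $\nu(V)$ lies in the centre of $\mathfrak l$, and $\nu(V)+H_0/2$ is conjugate to $H_V/2$. Here $H_0\in[\mathfrak l,\mathfrak l]$ and $H_V$ are neutral elements of $\mathfrak{sl}_2$-triples for the cuspidal orbit and for $\mathcal O_V$.

By [L, I, 2.13], the following are geometric:

- every irreducible system with equal parameters;
- $B_l(m)$ with $2m\in\mathbb Z$, from orthogonal and symplectic groups;
- $B_l(m)$ with $4m$ an odd integer, from spin groups (see also [CK, §4.5]);
- $F_4$ with $k_{\rm long}:k_{\rm short}=1:2$, from $E_7$.

**(H3)** [CK, §4], [CKK, §1], [Sl]. For $B_l(m)$ with $2m\notin\mathbb Z$, the set $\operatorname{Irr}_0$ consists of modules $V_m(\lambda,\mu)$, indexed by pairs of partitions of total size $l$. They are induced from the discrete series module indexed by $\lambda$ and the type $A$ Steinberg modules indexed by the parts of $\mu$. Up to order and signs, the coordinates of $\nu(V_m(\lambda,\mu))$ are
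$$m+j-i\quad((i,j)\text{ a box of }\lambda),\qquad \tfrac{a-1}2,\tfrac{a-3}2,\dots,\tfrac{1-a}2\quad(a\text{ a part of }\mu).$$
The $W(B_l)$-character of $V_m(\lambda,\mu)$ is constant as $m$ varies strictly between two consecutive elements of $\frac12\mathbb Z$.

### 2.2. The endomorphism algebra of a progenerator

We follow [S22], including its choices of $\sigma$ and of a parabolic subgroup $P$; see also [SP, §1]. The torus of all unramified characters of $M$ is $X=T\times\exp\mathfrak a$. The group $W$ acts on $\mathfrak a$ through its linear parts, and we fix an invariant inner product.

Harish-Chandra's $\mu$-function determines a reduced root system $\Sigma\supset\Sigma^+$ of linear forms on $\mathfrak a$. It also determines characters $X_\alpha$ of $X$ with $X_\alpha(e^z)=e^{\alpha(z)}$, and $W$-invariant numbers $q_\alpha>1$ and $q_{\alpha*}\ge1$. We use two facts about them.

**(P1)** [S22, Lemma 3.3]. If $q_{\alpha*}>1$, then $\alpha$ is a short root in a component of type $B_n$, $n\ge1$.

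**(P2)** [SP, Theorem F and Table 1]. In a component of type $F_4$, the ratio $\log q_{\rm long}:\log q_{\rm short}$ is $1:1$, $2:1$, $1:2$ or $4:1$.

For $u\in T$, put $k^u_\alpha=\log q_\alpha$ if $X_\alpha(u)=1$, put $k_\alpha^u=\log q_{\alpha*}$ if $X_\alpha(u)=-1$, and put $k_\alpha^u=0$ otherwise. Let $\Sigma_u=\{\alpha:k^u_\alpha>0\}$ and $\Sigma_u^+=\Sigma_u\cap\Sigma^+$. The pairs $(\Sigma_u,k^u)$ are $W$-equivariant.

Call $w\in W$ *positive at $u$* if $w\Sigma_u^+=\Sigma^+_{wu}$. We have $W_u=W(\Sigma_u)\rtimes R_u$, where $R_u$ consists of the elements of $W_u$ that are positive at $u$.

Let $M^1\subset M$ be generated by the compact subgroups. Then $\Pi=I_P^G(\operatorname{ind}_{M^1}^M\sigma)$ is a finitely generated projective generator of the block. Put $\mathcal H=\operatorname{End}_G(\Pi)^{\rm op}$ and $V_\pi=\operatorname{Hom}_G(\Pi,\pi)$.

**(S1)** [S22, Theorem A]. The algebra $\mathcal H$ contains $\mathbb C[X]$, has centre $Z=\mathbb C[X]^W$, and satisfies
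$$\mathcal H\subset\mathcal H\otimes_Z\operatorname{Frac}Z=\bigoplus_{w\in W}\mathbb C(X)\mathcal T_w,\qquad \mathcal T_wf=w(f)\mathcal T_w,\qquad \mathcal T_v\mathcal T_w=\natural(v,w)\mathcal T_{vw}.$$

We rescale the $\mathcal T_w$ so that $|\natural|=1$. This is the cocycle defining $B$, and $t_w\in B$ denotes the unitary attached to $w$.

Let $Q=T/W$. For each orbit $\omega\in Q$ fix a small $\varepsilon_\omega>0$, and let $O_\omega\subset Q$ be the open ball of that radius about $\omega$. Its preimage $U_\omega\subset X$ is the disjoint union of the tubes
$$U_u=\{ue^z:\ z\in\mathfrak a_{\mathbb C},\ \|\operatorname{Im}z\|<\varepsilon_\omega\},\qquad u\in\omega .$$
Let $1_u$ be the indicator function of $U_u$. We regard roots as functions on $U_u$ through the coordinate $z$. We require that distinct points of $\omega$ be at distance at least $4\varepsilon_\omega$, and that
$$\Sigma_{ue^{iy}}=\{\alpha\in\Sigma_u:\alpha(y)=0\}\quad\text{for }\|y\|<\varepsilon_\omega, \tag{2}$$
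with the same parameters.

Put $\mathcal H(U_\omega)=\mathcal H\otimes_Z\operatorname{Hol}(U_\omega)^W$. This algebra contains $\operatorname{Hol}(U_\omega)$, and its elements are combinations of the $\mathcal T_w$ with meromorphic coefficients. The following hold when $\varepsilon_\omega$ is small.

**(S2)** [S22, §§4–6]. If $w$ is positive at $u\in\omega$, then $\mathcal T_w1_u\in\mathcal H(U_\omega)$.

Indeed, $\mathcal T_w$ is constructed as a product of units of $\mathcal H$ preserving $\Sigma^+$ and of rank one operators $\mathcal T_{s_\alpha}$ along a reduced expression. The operator $\mathcal T_{s_\alpha}$ is regular on $U_v$ when $\alpha\notin\Sigma_v$. Positivity at $u$ says that every factor is of this kind.

**(S3)** [S22, Theorem 6.11 and §7]. There are scalar multiples $\tau_w$ of $\mathcal T_w1_u$, for $w\in W_u$, with the following properties. The polynomials in $z$, the elements $N_s$ given by (1), and the elements $N_r=\tau_r$ for $r\in R_u$ generate a twisted crossed product
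$$\mathbb H_u=\bigoplus_{r\in R_u}\mathbb H(\Sigma_u,k^u)N_r$$
for the natural action of $R_u$. The linear map $\tau_w\mapsto N_w$ is multiplicative. The $N_w$ form a basis of $1_u\mathcal H(U_\omega)1_u$ over $\operatorname{Hol}(U_u)$.

**(S4)** [S22, Theorems B and C, with the appendix]. Let $\omega(\pi)\in Q$ be the unitary part of the $Z$-character of $V_\pi$. Then $\pi\mapsto1_uV_\pi$ is a bijection from the irreducible tempered $\pi$ in the block with $\omega(\pi)=Wu$ onto $\operatorname{Irr}_0(\mathbb H_u)$.

Other conventions replace the factor $1+k_\alpha/\alpha$ by $1-k_\alpha/\alpha$ throughout, or reverse the cone defining temperedness. Neither change affects the arguments below.

Composing $t_w\mapsto\mathcal T_w1_u$ with $\tau_w\mapsto N_w$ gives an embedding $\iota_u:\mathbb C[W_u,\natural]\to\mathbb H_u$. We have $\iota_u(t_r)=\mathcal T_r1_u$ for $r\in R_u$. For a simple reflection $s=s_\alpha$ of $\Sigma_u$,
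$$\iota_u(t_s)=n_{s,u}:=(1+k^u_\alpha/\alpha)\,\mathcal T_s1_u+c\,\alpha^{-1}1_u \tag{3}$$
with a constant $c$. By (S3), $\alpha^{-1}1_u\notin\mathcal H(U_\omega)$. Hence $c$ is the *only* constant for which (3) lies in $\mathcal H(U_\omega)$.

It follows that, for $w$ positive at $u$, conjugation by $\mathcal T_w$ and $t_w$ carries $(\mathbb H_u,\iota_u)$ to $(\mathbb H_{wu},\iota_{wu})$.

## 3. One height function for all lowest types

For $t\in\frac12\mathbb Z$ put $t^\flat=t$. For any other real $t$, let $t^\flat$ be the midpoint of the two neighbouring elements of $\frac12\mathbb Z$. This map is odd and commutes with integer translations.

Consider a component of $\Sigma$ of type $B_n$ or $C_n$ with $n\ge2$, and its standard coordinates $x_i$. For $n=2$ we take $\pm x_1\pm x_2$ to be the long roots. By (P1), the roots $\pm x_i\pm x_j$ have the same parameter $\kappa$ in every $\Sigma_u$ that contains them.

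For $\nu\in\mathfrak a$, define $\nu^\flat$ by replacing each such coordinate $x_i(\nu)=\kappa t$ with $\kappa t^\flat$. The part of $\nu$ orthogonal to all these components is left unchanged. Put
$$h(\nu)=\|\nu^\flat\|^2 .$$
This function is $W$-invariant and does not depend on $u$. For $V\in\operatorname{Irr}_0(\mathbb H_u)$ put $h(V)=h(\nu(V))$.

**Proposition 2.** *For every $u\in T$ there is a bijection $\Lambda_u:\operatorname{Irr}_0(\mathbb H_u)\to\operatorname{Irr}\mathbb C[W_u,\natural]$ such that*
$$V|_{\mathbb C[W_u,\natural]}\ \cong\ \Lambda_u(V)\ \oplus\bigoplus_{h(V')>h(V)}\Lambda_u(V')^{\oplus m(V,V')} \tag{4}$$
*for some integers $m(V,V')\ge0$.*

Unitriangularity for some total order at each $u$ is known [S21, §6]. We need an order that is the same for all $u$ and is constant on connected components of the tempered dual.

*Proof.* Steps 1–3 treat $\mathbb H(\Sigma_u,k^u)$, and Step 4 adds $R_u$. Property (4) passes to products of root systems when the height is additive over the factors, because $\operatorname{Irr}_0$ of a product consists of the outer tensor products.

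**Step 1. Geometric systems satisfy (4) with height $\|\nu\|^2$.**

Let $K$ be the Killing form of $\mathfrak g$. By (H2),
$$K(H_V,H_V)=4K(\nu(V),\nu(V))+K(H_0,H_0).$$
On the span of the coroots of $R$, the form $K$ is a positive multiple of our inner product, since $W(R)$ acts irreducibly there.

Let $a_1,a_2,\dots$ be the Jordan block sizes of $\operatorname{ad}e$ for $e\in\mathcal O_V$. Then $K(H_V,H_V)=\sum(a_i^3-a_i)/3$. Suppose $\mathcal O_V$ lies in the boundary of $\mathcal O_{V'}$. Ranks of powers can only drop in a limit, so the partition for $V'$ dominates that for $V$. The two partitions differ, because the number of parts is the dimension of the centralizer. Strict convexity of $a^3$ gives $\|\nu(V)\|<\|\nu(V')\|$.

**Step 2. Type $G_2$ satisfies (4) with height $\|\nu\|^2$, for all positive parameters.**

We use the usual description of modules by regions of chambers, as in [KR]. Rescale all roots to unit length and identify them with vectors. Let the simple roots $a_1,a_2$ have parameters $d_1\ge d_2$. Put $t=d_1/d_2$ and $t_0=2/\sqrt3$. The value $t=\sqrt3$ is the equal parameter case, so assume $t\neq\sqrt3$.

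The Weyl group has two irreducible representations $\phi,\phi'$ of dimension two. Its four characters are $1,\mathrm{sgn},\epsilon_1,\epsilon_2$, where $\epsilon_i$ is $-1$ on $s_i$ and $1$ on the other simple reflection.

Let $J_0$ be the principal series module of weight $0$. For $i=1,2$, let $J_i$ be induced from the one-dimensional module with $N_{s_i}=-1$ and weight $-d_ia_i$. Its weights are the $-d_iwa_i$ with $wa_i>0$, so it is tempered. Its types are $\epsilon_i+\phi+\phi'+\mathrm{sgn}$.

Next take roots $\beta_1,\beta_2$, conjugate to $a_1,a_2$ respectively, at an angle $\vartheta\in\{150^\circ,90^\circ,30^\circ\}$. We allow $30^\circ$ only when $t<t_0$. The solution of $\beta_i(\nu)=-d_i$ is
$$\nu=-\frac{d_1-d_2\cos\vartheta}{\sin^2\vartheta}\,\beta_1-\frac{d_2-d_1\cos\vartheta}{\sin^2\vartheta}\,\beta_2 .$$
Both fractions are positive, and $\nu$ is regular.

Take basis vectors $v_w$ of weight $w\nu$ and put $\tau_sv_w=v_{sw}$. Formula (1) gives a module in which
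$$N_sv_w=\Big(1-\frac{k_\alpha}{\alpha(w\nu)}\Big)v_{sw}+\frac{k_\alpha}{\alpha(w\nu)}v_w .$$
Let $Y=\{w:w\beta_1>0,\ w\beta_2>0\}$. If $w\notin Y$ and $sw\in Y$, then $w\beta_i=-\alpha$ for some $i$, and the first coefficient vanishes. So the $v_w$ with $w\notin Y$ span a submodule. The quotient $M_\vartheta$ is tempered, of dimension $1$, $3$ or $5$ respectively.

At a regular central character, each weight belongs to a unique simple module. For $i=1,2$, the weights $w\nu$ with $w\beta_i>0$ are those of a module induced from a one-dimensional module with $N_{s_i}=-1$. Hence the types of $M_\vartheta$ occur in both $\epsilon_1+\phi+\phi'+\mathrm{sgn}$ and $\epsilon_2+\phi+\phi'+\mathrm{sgn}$. Dimensions then determine them, up to the naming of $\phi$ and $\phi'$.

Finally, the one-dimensional module $L$ of type $\epsilon_1$ has $a_1(\nu)=-d_1$ and $a_2(\nu)=d_2$. It is tempered for $t\ge t_0$. For $t=t_0$ its weight is $-d_1a_1$, so it is a quotient of $J_1$.

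Put
$$n_1=4(d_1^2+d_2^2+\sqrt3d_1d_2),\qquad n_2=d_1^2+d_2^2,\qquad n_3=d_1^2+(\sqrt3d_1-2d_2)^2.$$
For each $t$ we now have six tempered modules.

| Module | Range | $\Vert\nu\Vert^2$ | $\Lambda$ | Other types |
|---|---|---|---|---|
| $M_{150}$ | all $t$ | $n_1$ | sgn | none |
| $M_{90}$ | all $t$ | $n_2$ | $\phi$ | sgn |
| $M_{30}$ | $t<t_0$ | $n_3$ | $\phi'$ | $\phi$, sgn |
| $L$ | $t\ge t_0$ | $n_3$ | $\epsilon_1$ | none |
| $J_1$ | $t<t_0$ | $d_1^2$ | $\epsilon_1$ | $\phi,\phi'$, sgn |
| $\ker(J_1\to L)$ | $t=t_0$ | $d_1^2$ | $\phi'$ | $\phi$, sgn |
| $J_1$ | $t>t_0$ | $d_1^2$ | $\phi'$ | $\epsilon_1,\phi$, sgn |
| $J_2$ | all $t$ | $d_2^2$ | $\epsilon_2$ | $\phi,\phi'$, sgn |
| $J_0$ | all $t$ | $0$ | $1$ | all nontrivial types |

We have $n_1>n_2>d_1^2$ and $n_1>n_3\geq d_1^2$, with $n_3=d_1^2$ only at $t=t_0$. Also
$$n_3-n_2=(\sqrt3d_1-d_2)(\sqrt3d_1-3d_2),$$
which is nonzero, and is negative for $t<t_0$.

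The six modules therefore have distinct central characters, except for $L$ and $\ker(J_1\to L)$, which share no type. (For $J_1$ and $J_2$, use that $a_1$ and $a_2$ are not conjugate.) By (H1), each of the six has only one isomorphism class of composition factors. Each contains some type exactly once, so each is simple. They thus exhaust $\operatorname{Irr}_0$, and the table and inequalities give (4).

**Step 3. The algebra $\mathbb H(\Sigma_u,k^u)$ satisfies (4) with height $h$.**

It suffices to treat the intersection of $\Sigma_u$ with one irreducible component of $\Sigma$.

If the component is simply laced or of type $G_2$, Steps 1 and 2 apply.

Suppose it has type $F_4$. Doubling the short roots changes the ratios $2:1$ and $4:1$ into $1:1$ and $1:2$. So all four cases in (P2) are geometric. An irreducible proper subsystem is either simply laced, or is $B_l(m)$ with $m\in\{\frac14,\frac12,1,2\}$ after rescaling. Step 1 applies in all these cases.

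Suppose it has type $B_n$ or $C_n$, and scale so that $\kappa=1$. The coordinates split into blocks on which the subsystem has, up to signs, type $A_{l-1}$, $D_l$ or $B_l(m)$. The function $h$ is additive over the blocks.

In types $A$ and $D$, and in type $B_l(m)$ with $2m\in\mathbb Z$, the coordinates of $\nu(V)$ are eigenvalues of $H_V/2$ in the standard representation. They lie in $\frac12\mathbb Z$. So $h(V)=\|\nu(V)\|^2$ and Step 1 applies.

If $2m\notin\mathbb Z$, then (H3) shows that $V_m(\lambda,\mu)$ and $V_{m^\flat}(\lambda,\mu)$ have the same types, and that
$$h(V_m(\lambda,\mu))=\|\nu(V_{m^\flat}(\lambda,\mu))\|^2 .$$
Since $B_l(m^\flat)$ is geometric, Step 1 applies again.

**Step 4. Adding $R_u$.**

Put $\mathbb H^\circ=\mathbb H(\Sigma_u,k^u)$ and $C^\circ=\mathbb C[W(\Sigma_u)]$. Then $C=\bigoplus_rC^\circ N_r$ is the image of $\iota_u$.

Let $J$ be the common annihilator of $\operatorname{Irr}_0(\mathbb H^\circ)$. It is $R_u$-stable, and $S^\circ=\mathbb H^\circ/J$ is semisimple. By Maschke's theorem, so is
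$$S=\mathbb H_u/J\mathbb H_u=\bigoplus_rS^\circ N_r.$$
A simple $\mathbb H_u$-module restricts semisimply to $\mathbb H^\circ$, by Clifford theory. So the simple $S$-modules are exactly $\operatorname{Irr}_0(\mathbb H_u)$. Decompose $S^\circ=\bigoplus S_c^\circ$ and $S=\bigoplus S_c$ according to height.

Let $z_c\in C^\circ$ be the central idempotent belonging to the types $\Lambda(V)$ with $h(V)=c$. By Step 3, $h(V)$ is the largest height of a member of $\operatorname{Irr}_0(\mathbb H^\circ)$ containing $\Lambda(V)$. Thus $z_c$ is $R_u$-invariant, and so is central in $C$. Step 3 says that:

- $z_c$ maps to zero in $S^\circ_{c'}$ for $c'>c$;
- the image of $z_c$ generates $S_c^\circ$ as an ideal;
- the map $z_cC^\circ\to z_cS_c^\circ z_c$ is bijective.

Multiplying by the $N_r$ and summing gives the same three statements for $C$ and $S$. Hence $V\mapsto z_cV$ is a bijection from the simple $S_c$-modules to the simple $z_cC$-modules. These bijections together form $\Lambda_u$, and the first statement gives (4). ∎

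We now define the height function of Theorem 1:
$$h(u,\rho)=h(\Lambda_u^{-1}\rho)=\max\{h(V):V\in\operatorname{Irr}_0(\mathbb H_u)\text{ contains }\rho\}. \tag{5}$$
It is well defined on $\widehat B$ by the last sentence of §2. It has finitely many values, because only finitely many pairs $(\Sigma_u,k^u)$ occur.

## 4. Construction of the homomorphism

Both $B$ and the algebras below are $C(Q)$-algebras. The fibre of $B$ at $\omega=Wu$ is $B_\omega=C(\omega)\rtimes_\natural W$. It is a matrix algebra over $1_uB_\omega1_u=\mathbb C[W_u,\natural]$, where $1_u$ also denotes the indicator function of the point $u\in\omega$.

**Proposition 3.** *There are a unital C\*-algebra $E\sim A$ and a unital \*-homomorphism $\zeta:B\to E$ with the following property. Let $\pi\in\widehat E=\widehat A$ and $\omega(\pi)=Wu$. Then $\pi\circ\zeta$ is the $B_{Wu}$-module corresponding to the $\mathbb C[W_u,\natural]$-module $1_uV_\pi$.*

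We first define a homomorphism on each fibre. These do not vary continuously, but explicit conjugations make them continuous locally. We glue these local versions and then make the result a \*-homomorphism.

### 4.1. A unital model of $A$

Since $\Pi$ is finitely generated and projective, there is an idempotent matrix $e$ over the $\mathfrak s$-part of $C_c^\infty(G)$ such that $\mathcal H=eM_n(C_c^\infty(G))e$ and $V_\pi=e\pi^n$. In $M_n(A)$, the idempotent $e$ is similar to a projection $p$. Every $V_\pi$ is nonzero, so $p$ is full.

Thus $D=pM_n(A)p$ is Morita equivalent to $A$. There is a unital homomorphism $\mathcal H\to D$ with dense image. The irreducible representations of $D$ are the finite-dimensional modules $V_\pi$ with $\pi$ irreducible and tempered.

The centre $Z$ maps into the centre of $D$. This gives a continuous map from the spectrum of the centre of $D$ to $X/W$. Taking unitary parts makes $D$ a $C(Q)$-algebra, with fibres $D_\omega$.

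Call a section $\omega\mapsto d(\omega)\in D_\omega$ *continuous* if it agrees locally with elements of $D$. Continuity is preserved by algebraic operations, inversion and continuous functional calculus. We have $\|d\|=\sup_\omega\|d(\omega)\|$ for $d\in D$ [W, Appendix C]. A partition of unity therefore gives the following criterion: a section belongs to $D$ if, for every $\delta>0$, it is locally within $\delta$ of elements of $D$.

By functional calculus in the centre of $D$, each $x\in\mathcal H(U_{\omega_0})$ defines a continuous section $x(\omega)$ over $O_{\omega_0}$. This respects products and restriction. We write $\mathcal H_\omega$ for the direct limit of the algebras $\mathcal H(U_\omega)$ as the radius shrinks.

For $\omega\in O_{\omega_0}$, the nearest point map $\omega\to\omega_0$ induces a unital \*-embedding
$$j_{\omega,\omega_0}:B_{\omega_0}\to B_\omega .$$
If $\omega_1\in O_{\omega_0}$ and $\omega$ is close to $\omega_1$, then $j_{\omega,\omega_0}=j_{\omega,\omega_1}j_{\omega_1,\omega_0}$.

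### 4.2. Homomorphisms on the fibres

**Lemma 4.** *There is a unital homomorphism $\theta_\omega:B_\omega\to\mathcal H(U_\omega)$ such that, for every $u\in\omega$,*

- *$\theta_\omega(t_w1_u)=\mathcal T_w1_u$ if $w$ is positive at $u$;*
- *$\theta_\omega(t_s1_u)=n_{s,u}$ if $s$ is a simple reflection of $\Sigma_u$.*

*Proof.* Fix $u_0\in\omega$. For each $u\in\omega$ choose $w_u$ positive at $u_0$ with $w_uu_0=u$. For $x\in1_{u_0}B_\omega1_{u_0}$ put
$$\theta_\omega(t_{w_u}x\,t_{w_{u'}}^{-1})=\mathcal T_{w_u}\iota_{u_0}(x)\mathcal T_{w_{u'}}^{-1}.$$
This is a unital homomorphism, and by (S2) it takes values in $\mathcal H(U_\omega)$. If $w$ is positive at $u$, then $w_{wu}^{-1}ww_u\in R_{u_0}$, which gives the first formula. The second follows from the uniqueness in (3). ∎

Let $\omega\in O_{\omega_0}$. Write $u\in\omega$ as $\bar ue^{iy}$, with $\bar u\in\omega_0$ and $\|y\|<\varepsilon_{\omega_0}$. Call $u$ *dominant* relative to $\omega_0$ if $\alpha(y)\ge0$ for all $\alpha\in\Sigma^+_{\bar u}$.

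**Lemma 5.** *There is a unique $\Psi=\Psi_{\omega_0,\omega}\in\mathcal H_\omega$ such that*
$$\Psi\,\theta_\omega(j_{\omega,\omega_0}b)=\theta_{\omega_0}(b)\,\Psi\quad(b\in B_{\omega_0}),\qquad \Psi1_u=1_u\quad(u\text{ dominant}). \tag{6}$$
*It is invertible. If $\omega_1\in O_{\omega_0}$ and $\omega$ is sufficiently close to $\omega_1$, then*
$$\Psi_{\omega_0,\omega}=\Psi_{\omega_0,\omega_1}\Psi_{\omega_1,\omega}. \tag{7}$$

*Proof.* We first show that
$$\theta_{\omega_0}(t_w)1_u=\theta_\omega(t_w)1_u\qquad\text{if $u$ and $wu$ are both dominant.} \tag{8}$$
By (2) and dominance, $\Sigma_u$ is a standard parabolic subsystem of $\Sigma_{\bar u}$. So a simple reflection $s$ of $\Sigma_u$ is simple in $\Sigma_{\bar u}$. The uniqueness in (3) gives $n_{s,\bar u}1_u=n_{s,u}$. This proves (8) for $w\in W(\Sigma_u)$.

Now suppose $w$ is positive at $u$. We have
$$\Sigma_{\bar u}^+=\Sigma_u^+\cup\{\alpha\in\Sigma_{\bar u}:\alpha(y)>0\},$$
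and likewise at $wu$. So $w$ is positive at $\bar u$, and both sides of (8) equal $\mathcal T_w1_u$. A general $w$ in (8) is the product of such an element and an element of $W(\Sigma_u)$. This proves (8).

Every point of $\omega$ has the form $wu$ with $u$ dominant. The conditions (6) force
$$\Psi1_{wu}=\theta_{\omega_0}(t_w)\,1_u\,\theta_\omega(t_w)^{-1}.$$
By (8), the right side depends only on the point $wu$. So this formula defines $\Psi$. It intertwines each $t_w$ and each idempotent in $C(\omega_0)$, and hence satisfies (6).

To prove invertibility, write $u'\in\omega$ as $wu$, where $u$ is dominant and $w\in W(\Sigma_{\bar u})$ has minimal length in $wW(\Sigma_u)$. Put $\ell(u')=\ell(w)$. Such a $w$ is positive at $u$, so $\theta_\omega(t_w)1_u=\mathcal T_w1_u$. Multiplying the expressions (3) along a reduced word gives
$$\theta_{\omega_0}(t_w)1_{\bar u}=f_w\mathcal T_w1_{\bar u}+\sum_{v<w}f_v\mathcal T_v1_{\bar u},\qquad f_w=\prod_{\alpha\in\Sigma^+_{\bar u},\ w^{-1}\alpha<0}(1+k^{\bar u}_\alpha/\alpha),$$
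with meromorphic $f_v$. Hence $1_{u'}\Psi1_{u'}=f_w1_{u'}$, and every other nonzero entry $1_{u''}\Psi1_{u'}$ has $\ell(u'')<\ell(u')$.

By minimality of $w$, no root in the product vanishes at $wy$. On a thin tube about $u'$, these roots therefore have nonzero imaginary part, while the parameters are real. So $f_w$ is a holomorphic unit there. Thus $\Psi$ is triangular with invertible diagonal.

Finally, let $u=u_0e^{i(y_1+y)}$ be dominant relative to $\omega_0$, with $u_1=u_0e^{iy_1}\in\omega_1$. If $y$ is small enough, then $u_1$ is dominant relative to $\omega_0$, and $u$ is dominant relative to $\omega_1$. So the right side of (7) satisfies (6), and (7) follows by uniqueness. ∎

### 4.3. Gluing

Let $E$ be a unital $C(Q)$-algebra. Call a family of unital algebra homomorphisms $\beta_\omega:B_\omega\to E_\omega$ *coherent* if
$$\omega\mapsto\beta_\omega(j_{\omega,\omega_0}b)$$
is continuous near $\omega_0$, for all $\omega_0$ and all $b\in B_{\omega_0}$. By transitivity of the maps $j$, this section is then continuous on all of $O_{\omega_0}$.

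Put $\psi_{\omega_0}(\omega)=\Psi_{\omega_0,\omega}(\omega)\in D_\omega^\times$. Choose points $\omega_1,\dots,\omega_N$ and real functions $\varphi_i\in C(Q)$, supported in $O_{\omega_i}$, with $\sum\varphi_i^2=1$. Define a column and a row by
$$\xi(\omega)=\big(\varphi_i(\omega)\psi_{\omega_i}(\omega)\big)_i,\qquad \eta(\omega)=\big(\varphi_i(\omega)\psi_{\omega_i}(\omega)^{-1}\big)_i .$$
Then $\eta\xi=1$. By (7), the sections $\xi\psi_{\omega_0}^{-1}$ and $\psi_{\omega_0}\eta$ are continuous near $\omega_0$, for every $\omega_0$.

Hence $f=\xi\eta$ is an idempotent of $M_N(D)$. It is full, since it is equivalent to $1$ in every fibre. Replacing $\xi,\eta$ by $g\xi,\eta g^{-1}$ for a suitable invertible $g\in M_N(D)$, we may assume that $f$ is a projection. Put
$$E=fM_N(D)f,\qquad \beta_\omega(b)=\xi(\omega)\,\theta_\omega(b)(\omega)\,\eta(\omega).$$
Then $E\sim A$. By (6),
$$\beta_\omega(j_{\omega,\omega_0}b)=(\xi\psi_{\omega_0}^{-1})(\omega)\ \theta_{\omega_0}(b)(\omega)\ (\psi_{\omega_0}\eta)(\omega),$$
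so the family $\beta$ is coherent.

For $\omega=\omega(\pi)$, the map $\xi(\omega):V_\pi\to fV_\pi^N$ is an isomorphism intertwining $\theta_\omega$ with $\beta_\omega$. So $\beta$ has the effect on irreducible representations required in Proposition 3. The next lemma completes the proof of that proposition.

### 4.4. Unitarization

**Lemma 6.** *For every coherent family $\beta$, there is a unital $C(Q)$-linear \*-homomorphism $\zeta:B\to E$ whose fibre at each $\omega$ is conjugate to $\beta_\omega$ by an invertible element of $E_\omega$.*

*Proof.* Let $\omega\in O_{\omega_0}$. Two points of $\omega$ have the same nearest point in $\omega_0$ exactly when their distance is less than $2\varepsilon_{\omega_0}$. So if $\omega\in O_{\omega_0}\cap O_{\omega_1}$, one of the two resulting partitions of $\omega$ refines the other. Counting parts gives
$$|\omega_0|\le|\omega_1|\ \Longrightarrow\ j_{\omega,\omega_0}(B_{\omega_0})\subset j_{\omega,\omega_1}(B_{\omega_1}). \tag{9}$$

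Call $\beta$ *unitary near $\omega_0$* if $\beta_\omega j_{\omega,\omega_0}$ is a \*-homomorphism for all $\omega$ near $\omega_0$. The sets $Q_d=\{\omega:|\omega|\le d\}$ are closed, and $Q_0$ is empty. Assume that $\beta$ is unitary near every point of $Q_{d-1}$. We conjugate it to a coherent family that is unitary near every point of $Q_d$.

Put $Q'=Q\setminus Q_{d-1}$ and $S=Q_d\cap Q'$. The set $O=\bigcup_{\omega_1\in S}O_{\omega_1}$ is contained in $Q'$. For $\omega\in O_{\omega_1}$ with $\omega_1\in S$, the subalgebra $C_\omega=j_{\omega,\omega_1}(B_{\omega_1})$ is independent of $\omega_1$, by (9). Average over its compact unitary group:
$$\Delta(\omega)=\int_{\mathrm U(C_\omega)}\beta_\omega(v)^*\beta_\omega(v)\,dv .$$
This element is positive and invertible. It is continuous on $O$, by coherence and the finite dimensionality of $B_{\omega_1}$. It satisfies
$$\beta_\omega(v)^*\Delta(\omega)\beta_\omega(v)=\Delta(\omega)\qquad(v\in \mathrm U(C_\omega)). \tag{10}$$

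Choose a continuous $\varphi:Q'\to[0,1]$ which equals $1$ near $S$ and whose support in $Q'$ lies in $O$. Put $g=(1-\varphi+\varphi\Delta)^{1/2}$ on $Q'$, and $g=1$ on $Q_{d-1}$. Define
$$\beta'_\omega=g(\omega)\beta_\omega g(\omega)^{-1}.$$
Since $g$ is continuous on $Q'$, the new family is coherent at the points of $Q'$. By (10), it is unitary near each point of $S$.

The section $g$ need not be continuous at a point $\omega_0\in Q_{d-1}$. However, let $\omega\in O$ be close to $\omega_0$, and let $v$ be a unitary of $j_{\omega,\omega_0}(B_{\omega_0})$. Then $v\in C_\omega$ by (9), and $\beta_\omega(v)$ is unitary by the inductive hypothesis. By (10), $\beta_\omega(v)$ commutes with $\Delta(\omega)$, and hence with $g(\omega)$. Outside $O$ we have $g=1$. So
$$\beta'_\omega j_{\omega,\omega_0}=\beta_\omega j_{\omega,\omega_0}$$
for all $\omega$ near $\omega_0$. Coherence and unitarity near $\omega_0$ are therefore preserved.

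After finitely many steps, the family is coherent and consists of \*-homomorphisms, which are contractive. For $b\in B$ put $\zeta(b)(\omega)=\beta_\omega(b(\omega))$. As $\omega\to\omega_0$,
$$\|\zeta(b)(\omega)-\beta_\omega(j_{\omega,\omega_0}b(\omega_0))\|\le\|b(\omega)-j_{\omega,\omega_0}b(\omega_0)\|\longrightarrow0 .$$
By the criterion in §4.1, $\zeta(b)\in E$. ∎

## 5. Proof of Theorem 1

As in [P02], the last step uses the Stone–Weierstrass theorem for C\*-algebras.

**Lemma 7.** *Let $C$ be a C\*-subalgebra of a liminal C\*-algebra $E$. Suppose that each irreducible representation of $E$ restricts on $C$ to the sum of one nonzero irreducible representation and a zero representation. Suppose also that inequivalent representations give inequivalent nonzero parts. Then $C$ is a full hereditary subalgebra of $E$.*

*Proof.* The hereditary subalgebra $C'=\overline{CEC}$ is full, since no irreducible representation of $E$ vanishes on it. It is liminal. Its irreducible representations are those of $E$, restricted to the subspaces on which $C$ acts nondegenerately. By hypothesis they remain irreducible and pairwise inequivalent on $C$. So $C=C'$ by [D, 11.1.4]. ∎

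Take $\zeta:B\to E$ from Proposition 3. Write $E=\bigoplus E_j$ with $E_j\sim A_j$. For $\pi\in\widehat E$ with $\omega(\pi)=Wu$, put
$$h(\pi)=h(1_uV_\pi),\qquad \Lambda(\pi)=\big(u,\Lambda_u(1_uV_\pi)\big).$$
By (S4) and Proposition 2, $\Lambda:\widehat E\to\widehat B$ is a bijection. By (5), it preserves heights. Propositions 2 and 3 give
$$\pi\circ\zeta\ \cong\ \Lambda(\pi)\ \oplus\bigoplus_{h(\pi')>h(\pi)}\Lambda(\pi')^{\oplus m(\pi,\pi')}. \tag{11}$$

The real part of the $Z$-character is a continuous map $\widehat E\to\mathfrak a/W$ with finite image. It is therefore constant on each connected set $\widehat{E_j}$. Since $h(\pi)$ is a function of this real part, $h$ has a constant value $c_j$ on $\widehat{E_j}$. Number the components so that $c_1\le\dots\le c_r$.

Put $I_j=\zeta^{-1}(E_1\oplus\dots\oplus E_j)$ and $E_{>j}=E_{j+1}\oplus\dots\oplus E_r$, for $0\le j\le r$. Then $B/I_j$ embeds in $E_{>j}$.

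Every irreducible representation of a C\*-subalgebra occurs in the restriction of an irreducible representation of the ambient algebra [D, 2.10.2]. So $\widehat{B/I_j}$ consists exactly of the constituents of the $\pi\circ\zeta$ with $\pi\in\widehat{E_{>j}}$. By (11) and the choice of numbering,
$$\widehat{B/I_j}=\Lambda\big(\widehat{E_{>j}}\big). \tag{12}$$

For $j=0$, this shows that $I_0=\ker\zeta$ is zero. It also shows that the sets $\{h\le c\}$ and $\{h<c\}$ are among the open sets $\widehat{I_j}$.

The map $\zeta$ embeds $I_j/I_{j-1}$ in $E_j$. Let $\pi\in\widehat{E_j}$. By (12), every summand in (11) other than $\Lambda(\pi)$ vanishes on $I_j$. The summand $\Lambda(\pi)$ vanishes on $I_{j-1}$ but not on $I_j$, so it gives an irreducible representation of $I_j/I_{j-1}$. Distinct $\pi$ give inequivalent representations. Lemma 7 now proves (b).

A full hereditary inclusion is a Morita equivalence, and here the induced homeomorphism of spectra is
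$$\Lambda:\widehat{E_j}\to\widehat{I_j}\setminus\widehat{I_{j-1}}.$$
The sets $\widehat{E_j}$ are open and closed in $\widehat E$, so (c) follows.

Finally, the same application of Lemma 7 shows that $B_{\le c}/B_{<c}$ is a full hereditary subalgebra of $\bigoplus_{c_j=c}E_j$. Summing over $c$ proves (a). ∎

## 6. Consequences

**Corollary 8.**

1. *The map $\zeta$ induces $K_*(I_j)\cong\bigoplus_{i\le j}K_*(A_i)$ for every $j$. All boundary maps of the filtration vanish in K-theory, and $K_*(B)\cong K_*(A)$.*
2. *$A(\mathfrak s)$ is Morita equivalent to $B$ itself if and only if $\Sigma$ is empty.*

*Proof.* (1) A full hereditary inclusion of separable C\*-algebras induces an isomorphism in K-theory. Apply the five lemma inductively, comparing the filtration of $B$ with the split filtration of $E$.

(2) If $\Sigma$ is empty, then $h=0$ and $\operatorname{gr}B=B$. Otherwise $\Sigma_u=\Sigma$ at the trivial character $u$. There, both the principal series of weight $0$ and the Steinberg module give tempered modules, so $h$ takes the value $0$ and a positive value. Thus $\widehat A$ is disconnected. But $W$ acts freely on a dense subset of $T$, so the centre of $B$ is $C(Q)$ and $\widehat B$ is connected. ∎

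Theorem 1(b) also explains the relation raised in [CC]. The crossed products over blown-up tori found there are, up to Morita equivalence, the successive subquotients of the crossed product in Solleveld's K-theory formula.

**The case of $GL(n)$.** We check that $\operatorname{gr}B$ gives the extended quotient. It suffices to treat $B=C(\mathbb T^n)\rtimes S_n$, since the blocks of $GL(n)$ lead, up to Morita equivalence, to tensor products of such algebras.

A point of $\widehat B$ assigns a partition to each point of the circle, with total size $n$. Twist by the sign character, so that the Steinberg module corresponds to a one-row partition. Then $h$ is a positive multiple of $\sum(a^3-a)$, summed over all parts $a$.

For a partition $\mu$ of $n$, let $S_\mu$ be its Young subgroup and $T^\mu$ the torus fixed by $S_\mu$. Let $\Gamma_\mu$ be the group permuting equal parts of $\mu$. For $u\in T^\mu$, the algebra $B$ acts on $\mathbb C[S_n/S_\mu]$: the group acts by left translation, and a function $f$ acts on $wS_\mu$ by $f(wu)$. Right translation makes this family $\Gamma_\mu$-equivariant.

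By Young's rule, the representation labelled by $(u,\mu)$ occurs once, and all other constituents have greater height. The stabilizer of $u$ in $\Gamma_\mu$ acts on that constituent through a fixed character $\chi_\mu$ of $\Gamma_\mu$. Indeed, exchanging two rows of length $a$ multiplies a polytabloid by $(-1)^a$.

Let $\mathcal E_\mu$ be the full Hilbert $C(T^\mu/\Gamma_\mu)$-module of continuous sections transforming under $\Gamma_\mu$ by $\chi_\mu$. By the preceding paragraph, $B_{\le c}/B_{<c}$ embeds in $\bigoplus_{h(\mu)=c}\mathcal K(\mathcal E_\mu)$ and satisfies the hypotheses of Lemma 7. Hence
$$\operatorname{gr}B\ \sim\ \bigoplus_\mu C(T^\mu/\Gamma_\mu)=C(\mathbb T^n/\!/S_n).$$
So for $GL(n)$, Theorem 1(a) is Plymen's theorem.
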